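# Reputational Spillovers with Endogenous Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central player bargains with several opponents at once, each over a separate surplus. Players choose their demands and may become committed to them. The center has a single type, so a concession to one opponent exposes her to all. In separate negotiations, vanishing commitment probabilities select the Rubinstein division on every link. We show that this selection fails under reputational spillovers, and that it fails in the center's favor. For any number of opponents, any stakes and any discount rates, her limit payoff is never below the sum of her Rubinstein payoffs. If she has at least two opponents and they do not see her demands before making theirs, she earns strictly more in every equilibrium. If she announces first, she can obtain almost the entire surplus. Her advantage comes from opening a dispute that she expects to lose, which makes it credible that she will hold out in another.

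## 1 Introduction

Reputational bargaining makes a sharp prediction for two players. Suppose each can choose a demand and has a small chance of being committed to it. As that chance vanishes, all equilibrium payoffs converge to the division of Rubinstein (1982), in which shares are inversely proportional to discount rates (Kambe, 1999; Abreu and Gul, 2000). A firm facing several unions, however, has only one reputation for all of its negotiations. Schelling (1956) argued that this is an advantage, since such a player can point to the other negotiations that a concession would prejudice.

Kuvalekar and Sanktjohanser (2026), henceforth KS, model this situation and reach the opposite conclusion. Their center faces two opponents. She never does better than in separate negotiations and can do strictly worse, even as commitment probabilities vanish. In their model, all players have the same discount rate and the same exogenous demand. We ask what reputation selects when players choose their demands.

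Our main finding is that the center then gains. For any number of opponents, she can secure the sum of her Rubinstein payoffs. With two or more opponents, and with demands made simultaneously or by the opponents first, **every equilibrium gives her a premium that stays bounded away from zero** as commitment probabilities vanish. This holds for all stakes and discount rates, although the negotiations are linked only through beliefs.

An example shows the source of the premium. There are two unit surpluses, everyone is equally patient, and both opponents demand one half. Suppose the center demands $0.52$ from the first and $0.625$ from the second. In separate negotiations she would concede almost at once in both. With spillovers, the first opponent concedes at once, with probability close to one, in every equilibrium. The center then concedes to the second and collects $1.02$. We call the second opponent an *anchor*. While the dispute with him is open, the center would not promptly yield to the first opponent even if she knew him to be committed. That opponent has too little at stake to wait for the other dispute to end.

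The effect can be large when the center announces first, because one anchor can deter many opponents. With many identical opponents, all as patient as she is, there is an equilibrium in which she receives more than $82\%$ of the total surplus. If one surplus is moderately larger than the others, her share can approach $100\%$. With two opponents and unequal patience, her payoff in every equilibrium can be an arbitrarily large multiple of her Rubinstein payoff.

The difficulty in proving these results is that the demand stage leads to concession games with arbitrary asymmetries. Each concession starts another such game, and we have no closed form for their equilibria. We therefore derive bounds that hold in all equilibria, without regularity or Markov restrictions.

### 1.1 Related Literature

The closest paper is KS. We take from them the star network, the global type, and the observation that the center concedes on all links together. They also show that a second open dispute changes the rate at which an opponent must concede. Our results do not contradict theirs. Equal demands and discount rates make each bilateral contest a tie in the rate of reputation building, so relative priors decide the outcome. A center who chooses her demands can avoid that tie.

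The timing of commitment follows Kambe (1999). Section 6 extends the main result to the types of Abreu and Gul (2000). Their bilateral analysis builds on Myerson (1991, §8.8) and is extended by Abreu and Pearce (2007). Fanning and Wolitzky (2022) survey the area and discuss the obstacles to a multilateral theory.

Fudenberg and Kreps (1987) study one player in several simultaneous concession games with exogenous payoffs, and show that informational linkage need not help her. In Compte and Jehiel (2002), Atakan and Ekmekci (2014) and Özyurt (2015), outside options alter the bilateral prediction. Our players have no outside options.

With independent surpluses, the Rubinstein division on every link is the Nash-in-Nash solution of Horn and Wolinsky (1988), with weights given by patience. Collard-Wexler, Gowrisankaran and Lee (2019) give that solution an alternating-offers foundation. Our results show that rare global commitment types do not select it, even without payoff externalities.

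Section 2 sets out the model and Section 3 the benchmark. Section 4 contains the main result, and Section 5 treats a center who announces first. Section 6 discusses other types and other networks. The longer proofs are in the Appendix.

## 2 Model

**Players and negotiations.** The center (she) is player $0$. The peripherals (each he) are players $1,\dots,n$. Link $i$ joins the center to peripheral $i$ and carries a surplus $\pi_i>0$. Let $\Pi=\sum_i\pi_i$. Player $i$ discounts at rate $r_i>0$. Payoffs add across links, and a link that is never resolved pays zero.

**Demands.** At date $0$, peripheral $i$ demands a share $a_i$ of $\pi_i$ and the center demands a share $b_i$. Demands are public and lie in the grid $\{g,2g,\dots,1-g\}$, where $1/g$ is an integer. We consider three protocols: *simultaneous*, *peripherals first* and *center first*. In each, the peripherals move simultaneously with one another.

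If $a_i+b_i\le1$, link $i$ is *settled* at date $0$ and any excess is split equally. Otherwise it is *disputed*. Let $S$ be the set of disputed links.

**Types and information.** After the demands, each player $i$ becomes committed with probability $z_i=\kappa_iz$, where $\kappa_i>0$ is fixed. These events are independent and privately observed. A committed player cannot concede on any link. A player who is not committed is *rational*. We write $x_i=-\log z_i$, so a smaller $x_i$ means a stronger reputation.

**Time and actions.** Player $i$ may concede at the dates $\varphi_i,\varphi_i+\delta,\varphi_i+2\delta,\dots$, where the $\varphi_i\in(0,\delta]$ are distinct and otherwise arbitrary. A concession on a link is public, and it divides that surplus according to the other party's demand. We call this stage the *concession game*. Distinct dates remove the need to order concessions made at the same instant.

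**Equilibrium.** Each demand profile starts a proper subgame, and "equilibrium" means subgame perfect equilibrium. Within a concession game we use only Nash equilibrium. Multistage games with finitely many types and actions and payoffs continuous at infinity have sequential equilibria (Fudenberg and Levine, 1983). Hence equilibria exist, and those we construct can be taken to be sequential.

A rational type can imitate a committed one. A player's ex ante payoff therefore lies between $(1-z_i)v$ and $v$, where $v$ is the payoff of the rational type.

**The limit.** A statement holds *in the limit* if it holds for all sufficiently small $g$, all sufficiently small $z$ given $g$, and all sufficiently small $\delta$ given $g$ and $z$.

The first lemma is the counterpart of Lemma 1 in KS.

**Lemma 1.** *Fix the demands and let $\delta$ be small. In every equilibrium, with probability one, the center concedes on all open links whenever she concedes on any.*

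*Proof.* Consider a history of positive probability at which she has conceded on some link and others remain open. She is then known to be rational. We show, by induction on the number of open links, that she concedes everything at her next date and no peripheral concedes before then.

Follow the path on which nothing further happens. By the induction hypothesis, after any further concession she concedes all remaining links within $\delta$. The peripherals may be committed, so the conditional probability that one of them will still concede on this path tends to zero over time. Waiting thus eventually becomes unprofitable for her, and there is a first date $T$ at which she concedes something for sure.

A peripheral who moves in $(T-\delta,T)$ obtains his demand by $T+\delta$ if he waits, so he waits. If $T$ were not her next date, she would do strictly better by conceding everything at $T-\delta$. At $T$, a partial concession merely postpones the rest, so she concedes everything. This completes the induction. The last comparison also applies to her first concession. ∎

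We henceforth let the center concede only on all open links at once. An equilibrium of this restricted game extends to the original game: after a partial concession, the peripherals wait and she concedes the rest.

## 3 Benchmark: Separate negotiations

For a disputed link $i$, define
$$
\Delta_i=\pi_i(a_i+b_i-1),\qquad k_i=r_i\pi_i(1-b_i),\qquad m_i=r_0\pi_i(1-a_i),\qquad \mu_i=\frac{k_i}{\Delta_i}.
$$
Here $\Delta_i$ is the amount in dispute. The quantities $k_i$ and $m_i$ are the flow costs of postponing a concession, for the peripheral and the center respectively.

In an isolated war of attrition, the center keeps her opponent indifferent by conceding at rate $\mu_i$. He keeps her indifferent by conceding at rate $m_i/\Delta_i$. The player with the higher rate builds a reputation faster, and as $z\to0$ the other concedes almost at once. Thus the center prevails if $k_i>m_i$ and loses if $k_i<m_i$.

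Her Rubinstein share is $\rho_i=r_i/(r_0+r_i)$. Write $a_i=1-\rho_i+\alpha_i$ and $b_i=\rho_i+\beta_i$. Then
$$
k_i-m_i=\pi_i(r_0\alpha_i-r_i\beta_i),\qquad \Delta_i=\pi_i(\alpha_i+\beta_i). \tag{1}
$$
A player who asks for slightly less than the Rubinstein share therefore wins every dispute. The center's limit payoff from separate negotiations is
$$
v^R=\sum_{i=1}^n\rho_i\pi_i .
$$
This is the result of Kambe and of Abreu and Gul. In our version of the model, it follows by applying Proposition 3(i) below, with $n=1$, to each side.

## 4 Analysis and Main Result

We begin with two results on the concession game. Both treat the $x_i\ge0$ as free parameters. Let $M=\sum_{i\in S}m_i$ be the center's total flow cost of delay.

The first result says that the center wins the disputes in which she is bilaterally stronger, provided that any other disputes are small.

**Proposition 1 (When the center prevails).** *Fix the demands, a nonempty set $B\subseteq S$ and $\theta>0$ such that*
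$$
k_j>\theta m_j\quad(j\in B),\qquad \mu_i>\frac{(1+\theta)M}{\min_{j\in B}\Delta_j}\quad(i\in S\setminus B). \tag{2}
$$
*For every $\varepsilon>0$ there are $K$ and $\bar\delta>0$ with the following property. If $\delta\le\bar\delta$ and $\theta x_i\ge x_0+K$ for all $i\in S$, then in every equilibrium, with probability at least $1-\varepsilon$, all members of $B$ concede by date $\varepsilon$.*

In our model $x_i=-\log z+O(1)$ for every player. The condition on reputations therefore holds for small $z$ whenever $\theta>1$.

The second result says that she can also win a dispute in which she is bilaterally weaker.

**Proposition 2 (Anchoring).** *Fix demands with $S=\{1,2\}$, $k_2<M$ and*
$$
k_1>(k_2+M)\frac{\Delta_1}{\Delta_2}+M\Big(1-\frac{k_2}{m_2}\Big)^{+}. \tag{3}
$$
*Fix $\theta\in(k_2/M,1)$. There is $\zeta>0$ such that the following holds for all large $L$ and all $\delta$ small given $L$. Suppose $|x_i-L|\le\zeta L$ for $i=1,2$ and $\theta L\le x_0\le(1+\zeta)L$. Then in every equilibrium nobody concedes before player 1's first date, and he concedes at that date with probability at least $1-e^{-\zeta L}$.*

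For intuition, suppose everyone has become convinced that player 1 is committed. In isolation the center would yield to him at once. Here, yielding would also lose her the second dispute. She and player 2 instead fight a war of attrition, which ends at rate $(k_2+M)/\Delta_2$. By (3) this is below $\mu_1$, so a rational player 1 would rather concede than sit it out. He must do all his fighting earlier, while player 2 waits.

During that earlier phase the center's reputation grows and player 2's does not. Once she is strong enough to defeat player 2 alone, a concession by player 1 is worth $\Delta_1+\Delta_2$ to her. Player 1 then keeps her indifferent by conceding slowly, so his reputation grows slowly. The last term in (3) accounts for the time she needs to reach that point. He cannot finish in time, and so must concede at the outset.

In the introductory example with unit discount rates, (3) reads $0.48>0.22+0.25$.

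We can now state the main result.

**Proposition 3 (Equilibrium payoffs).** *Fix any surpluses and discount rates.*

*(i) Under each protocol and for every $\varepsilon>0$, in the limit every equilibrium gives the center at least $v^R-\varepsilon$.*

*(ii) Let $n\ge2$. There is $\gamma>0$, depending only on the surpluses and discount rates, with the following property. Under the simultaneous and peripherals-first protocols, in the limit every equilibrium gives the center at least $v^R+\gamma$.*

Total payoffs cannot exceed $\Pi$, so in part (ii) the peripherals jointly lose at least $\gamma$. The bound does not depend on the $\kappa_i$. The center gains even if she is by far the least reputable player.

Part (ii) combines two ways of exceeding $v^R$. If all peripherals demand roughly their Rubinstein shares, she uses one as an anchor against another. If some demand is far from its Rubinstein share, a slightly aggressive demand of her own is either compatible with it or defeats it. When demands are simultaneous, she does not know which case applies. The proof constructs one lottery over demands, spread across many scales, that earns a premium against every profile of opposing demands.

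## 5 The size of the gain when the center moves first

The constant $\gamma$ from our proof is small, and we have not tried to optimize it. Explicit and much larger gains are available when the center announces first. Choose any peripheral as the anchor and label him $n$. For $i<n$, let
$$
b_i^*=\frac{2}{1+\sqrt{1+\dfrac{r_0\pi_i}{r_i\pi_n}}}.
$$

**Proposition 4 (Center first).** *Let $n\ge2$ and $\varepsilon>0$. Under the center-first protocol, in the limit some equilibrium gives the center at least*
$$
\sum_{i<n}b_i^*\pi_i-\varepsilon .
$$
*If $n=2$, every equilibrium does.*

The bound comes from demanding almost everything from the anchor and slightly less than $b_i^*$ from each other peripheral. The anchor replies with about the largest demand that lets him win. This makes $k_n/m_n$ close to one and removes the last term in (3). Any other peripheral who resists alone then loses.

Three cases show the magnitudes.

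1. With equal surpluses and discount rates, $b_i^*=2\sqrt2-2\approx0.828$. The bound is a fraction $(2\sqrt2-2)(n-1)/n$ of the total surplus, which exceeds one half for $n\ge3$.
2. With equal discount rates, $\pi_n=\sqrt n$ and all other surpluses equal to one, that fraction tends to one as $n\to\infty$. Her Rubinstein share remains one half.
3. With $n=2$, let $\pi_2\to\infty$ and $r_2\pi_2\to0$. The bound tends to $\pi_1$, while $v^R\to\rho_1\pi_1$. Since $\rho_1$ can be arbitrarily small, her worst equilibrium payoff can exceed any given multiple of $v^R$.

## 6 Discussion and robustness

**Commitment before demands.** Suppose, as in Abreu and Gul (2000), that types are drawn first. A committed player's demands follow a full-support distribution on the grid that does not depend on $z$. Proposition 3 then holds for the rational center.

To see this, let $L=-\log z$. Every demand profile has positive probability, and Bayes' rule gives $x_i\le L+O(1)$ after any demand. Peripheral $i$ makes a demand leading to $x_i<L-\sqrt L$ with probability at most $\kappa_ie^{-\sqrt L}$. Outside this event, every use of Proposition 1 with $\theta>1$ remains valid.

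It remains to check the use of Proposition 2, since $x_0$ may now be well below $L$. The demands to which Appendix A.4 applies it satisfy $k_2<m_2$, $\Delta_1<\Delta_2$ and $\mu_1>2M/\Delta_2$. Choose $k_2/M<\theta<\theta'<k_2/m_2$. If $x_0\ge\theta L$, Proposition 2 applies. Otherwise Proposition 1 applies with $B=\{2\}$ and $\theta'$, and the center wins the larger amount $\Delta_2$.

**Beyond the star.** Kambe's bilateral model has an equilibrium in which the demands are compatible and no dispute arises. Consider simultaneous demands on an arbitrary finite network, with one global type per player. When the disputed links form a star, play continues as in Section 2. Otherwise the continuation may be specified in any way.

**Proposition 5.** *If some player has at least two links, then in the limit no equilibrium settles all links at date $0$ with probability one.*

**What remains open.** We bound the center's payoff but do not determine the set of limit payoffs. We also do not know whether her premium per link stays positive in all equilibria as $n$ grows. Our results concern rare commitment, so they do not address the fixed priors that are the main focus of KS.

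## A Appendix: Proofs

### A.1 Notation and Preliminaries

Fix the demands and a Nash equilibrium of the concession game. The payoffs from conceding are $c_i=\pi_i(1-b_i)$ for $i\in S$ and $c_0=\sum_{i\in S}\pi_i(1-a_i)$. Put $k_0=M$, so that $k_i=r_ic_i$ for every player. Constants in $O(\cdot)$ do not depend on $\delta$, the dates, the reputations or the equilibrium. Throughout, $\delta$ is small.

**Hazards.** We work on the no-concession path, which has positive probability. Let $q(t)$ be the probability that the mover at date $t$ concedes, and let $h(t)=-\log(1-q(t))$. The mover, and the date, are *active* if $q(t)>0$.

Let $H_i(s,t)$ be the sum of $h$ over $i$'s dates in $(s,t]$. Write $H=\sum_{i\in S}H_i$ for the peripherals' total, and $H_{-i}=H-H_i$. The posterior that $i$ is committed is $e^{-x_i(t)}$, where $x_i(t)=x_i-H_i(0,t)\ge0$.

If peripheral $j$ concedes at an active date $t$, play continues with an equilibrium of the concession game on $S\setminus\{j\}$ with reputations $x(t)$.

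**Values.** Let $u_i(t)$ be rational $i$'s best-response value just after time $t$, minus $c_i$. Let $u_i(t-)$ be the same quantity just before $t$. Let $G_{ij}(t)$ be the corresponding quantity when $j$ concedes at $t$, including the proceeds of that concession. A player can always concede at his or her next date, so for distinct $i,j\in S$,
$$
u_0\ge-M\delta,\qquad u_i\ge-k_i\delta,\qquad -k_i\delta\le G_{ij}\le G_{i0}=\Delta_i,\qquad G_{0j}\ge\Delta_j-M\delta .
$$

At a date $t$ of player $i$, optimality has two implications:

- If $i$ is active, then $u_i(t)\le0=u_i(t-)$.
- If $x_i(t)>0$, then $u_i(t)=u_i(t-)\ge0$.

Let $P_i(s,v)=\exp(-\sum_{j\ne i}H_j(s,v))$, where the sum is over all other players. Waiting through $(s,t]$ gives
$$
\begin{aligned}
u_i(s)\ \ge\ &\sum_{j\ne i}\sum_v e^{-r_i(v-s)}P_i(s,v-)\,q(v)\,G_{ij}(v)\\
&-k_i\int_s^te^{-r_i(v-s)}P_i(s,v)\,dv+e^{-r_i(t-s)}P_i(s,t)\,u_i(t),
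\end{aligned}\tag{W}
$$
where the inner sum is over $j$'s active dates in $(s,t]$. Equality holds if $x_i(t)>0$. The same statements hold with $t-$ in place of $t$.

**Proof roadmap.** Lemma 2 bounds hazards from below when a peripheral is willing to wait. Lemma 3 rules out pauses. Lemma 4 bounds hazards from above when a player is willing to concede. Lemma 5 identifies the hazards when only two players are active. Propositions 1 and 2 follow from these four facts.

**Lemma 2.** *Let $i\in S$ and $w_i=\Delta_i-u_i$. For every $t$ and $\eta>0$,*
$$
w_i(t)\ge\Delta_i(1-e^{-r_i\eta})\,e^{-H_0(t,t+\eta)-H(t,t+\eta)}. \tag{4}
$$
*Let $s<t$. Suppose $\chi\in[0,1]$ satisfies $\Delta_i-G_{ij}(v)\ge(1-\chi)(\Delta_i+k_i\delta)$ at every active date $v\in(s,t]$ of another peripheral $j$. (The value $\chi=1$ always does.) If $x_i(t)>0$, then*
$$
H_0(s,t)+\chi H_{-i}(s,t)\ge(\mu_i-O(\delta))(t-s)+\log\frac{w_i(t)}{\Delta_i+k_i\delta}. \tag{5}
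$$
*If instead $i$ is active at $t$, then (5) holds with the last term replaced by $-O(\delta)$.*

*Proof.* Player $i$ never gets more than $c_i+\Delta_i$. If the others' realized plans call for no concession in $(t,t+\eta]$, he gets at most $\max\{c_i,e^{-r_i\eta}(c_i+\Delta_i)\}$. This proves (4).

For (5), we track $\log w_i$, using $0<w_i\le\Delta_i+k_i\delta$.

- Between dates, $w_i'=-r_i(c_i+u_i)\le-k_i(1-r_i\delta)$. So $\log w_i$ falls at rate at least $\mu_i-O(\delta)$.
- At his own dates, $w_i$ does not jump.
- At a date $v$ of the center, $w_i(v-)=(1-q(v))w_i(v)$. So $\log w_i$ rises by $h(v)$.
- At a date $v$ of another peripheral, $w_i(v-)\ge(1-\chi q(v))w_i(v)\ge(1-q(v))^\chi w_i(v)$. So $\log w_i$ rises by at most $\chi h(v)$.

Summing these changes gives (5). If $i$ is active at $t$, stop at $t-$, where $w_i=\Delta_i$. ∎

**Lemma 3.**

*(a) If a player is active at $t>\delta$, another player is active in $(t-\delta,t)$.*

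*(b) If $x_i(t)>0$ for some $i$, someone is active in $(t,t+\delta]$.*

*(c) Every $x_i(t)$ reaches zero in finite time.*

*Proof.* (a) Otherwise that player $i$ has $u_i(t-\delta)=(e^{-r_i\delta}-1)c_i<0$, although $x_i(t-\delta)>0$.

(b) Someone is active after $t$, since otherwise rational $i$ would get $0<c_i$. By (a), the first such date is at most $t+\delta$.

(c) Total hazard is at most $\sum_ix_i$. By Lemma 2 the peripherals' active dates are bounded, and by (a) so are the center's. Now apply (b). ∎

**Lemma 4.** *Let $\eta$ be small, $\delta\le\eta^2$ and $s\le t\le s+3\eta$.*

*(a) If the center is active at $s$, then $H(s,t)=O(\eta)$ and*
$$
\sum_{j\in S}\sum_v h(v)G_{0j}(v)\le M(t-s)+O(\eta^2),
$$
*where $v$ ranges over $j$'s active dates in $(s,t]$.*

*(b) If a peripheral is active at $s$ and $H(s,t)=O(\eta)$, then $H_0(s,t)=O(\eta)$.*

*Proof.* (a) Since $u_0(s)\le0$, the double sum in (W) is at most $M(t-s)+M\delta$. Each $G_{0j}$ is at least $\Delta_j/2$, so $1-e^{-H(s,t)}=O(\eta)$. It follows that $e^{-r_0(v-s)}P_0(s,v-)q(v)=h(v)(1+O(\eta))$, which gives the displayed bound.

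(b) For the active peripheral $i$, (W) gives $0\ge e^{-3r_i\eta}\Delta_ie^{-H(s,t)}(1-e^{-H_0(s,t)})-O(\eta)$. ∎

**Lemma 5.** *Suppose that only the center and peripheral $i$ are active in $(s,t]$, at dates $v_1<\dots<v_p$ with $p\ge1$. Then $v_1\le s+\delta$, and these are consecutive, alternating dates of the two players. For $1<l<p$,*
$$
h(v_l)=\begin{cases}\mu_i\delta\,(1+O(\delta))&\text{at the center's dates,}\\[2pt] M\delta\,(1+O(\delta))/G_{0i}(v_l)&\text{at }i\text{'s dates.}\end{cases}
$$
*If $p>1$, then $h(v_p)=O(\delta)$.*

*Proof.* The claims about dates follow from Lemma 3(a). For $l>1$, let $j$ be the mover at $v_{l-1}$, and let $G$ be $j$'s gain from a concession at $v_l$. Since $u_j(v_{l-1})\le0$ and $G\ge\Delta_i/2$, (W) on $(v_{l-1},v_l]$ gives $q(v_l)=O(\delta)$.

If $l<p$, player $j$ is also active at $v_{l+1}=v_{l-1}+\delta$. Then $u_j(v_{l-1})=u_j(v_{l+1}-)=0$ and (W) holds with equality. Hence $q(v_l)G=k_j\delta(1+O(\delta))$. ∎

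### A.2 Proof of Proposition 1

We first record what the conclusion implies for values. Write $\Delta_B=\sum_{j\in B}\Delta_j$. The center can wait until date $\varepsilon$ and then concede, so $u_0(0)\ge\Delta_B-O(\varepsilon+\delta)$. If $K\ge\theta\log2$, each $j\in B$ is rational with probability at least one half. His rational type then concedes with probability at least $1-2\varepsilon$, so $u_j(0)\le2\varepsilon\Delta_j$.

We use induction on $|S|$. Condition (2) survives the removal of a link, as long as $B$ stays nonempty. Let
$$
\nu=M/\Delta_B,\qquad \psi(t)=\theta\min_{i\in S}x_i(t)-x_0(t).
$$
Then $\psi(t)\ge\psi(s)+H_0(s,t)-\theta H(s,t)$.

Take $\varepsilon<1$. Fix a small $\eta$, and then $\xi\le\eta$ small relative to $\varepsilon^2$. By the induction hypothesis, there are $K'>0$ and $\bar\delta\le\min\{\eta^2,\xi\}$ such that the following holds. If peripheral $l$ concedes at an active date $v$ with $\psi(v-)\ge K'$, then
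$$
G_{0l}(v)\ge\Delta_B-\xi,\qquad G_{jl}(v)\le\xi\quad(j\in B\setminus\{l\}), \tag{6}
$$
and the rest of $B$ concede within a further time $\varepsilon$ with probability at least $1-\varepsilon$. When $B=\{l\}$ these claims need no induction hypothesis, which covers the base case.

Let $\bar t\le\infty$ be the first date with $\psi(\bar t)<K'$. Then (6) holds at all active peripheral dates $v\le\bar t$. Up to $\bar t$, we may therefore take $\chi=O(\eta)$ in Lemma 2 for members of $B$.

**Step 1: There is a constant $C>0$, independent of $\delta$ and $x$, such that the center is not active at any $s<\bar t$ with $\psi(s)\ge K'+C$.**

Suppose she is active at some $s<\bar t$. By Lemma 4(a) and (6),
$$
H(s,t)\le\nu(t-s)+O(\eta^2)\qquad\text{for } s\le t\le\min\{s+2\eta,\bar t\}. \tag{7}
$$

If $s+\eta<\bar t$, she is active again in $(s,s+\eta]$. Otherwise, by Lemma 3(b), some peripheral $l$ is active at a date $v\in(s+\eta-\delta,s+\eta]$. Lemma 2 then gives $\chi H(s,v)\ge\mu_l\eta-O(\eta^2)$. This contradicts (7), because $\chi=O(\eta)$ if $l\in B$, and $\mu_l>\nu$ if $l\notin B$.

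The same reasoning applies at each of her later active dates. So for $t\le\bar t$ we can cut $(s,t]$ into pieces that start at her active dates. Each piece has length at most $2\eta$, and all but the last have length at least $\eta$. Summing (7) gives
$$
H(s,t)\le(\nu+O(\eta))(t-s)+O(\eta^2). \tag{8}
$$
Also, $H(t-\eta,t)=O(\eta)$ when $t\ge s+\eta$.

Now choose a peripheral $i$ as follows.

- If $B\ne S$, take any $i\notin B$. Then $\mu_i>(1+\theta)\nu$, and we use $\chi=1$.
- If $B=S$, take $i$ with the largest $\mu_i$. Then $\mu_i\ge\sum_jk_j/\Delta_B>\theta\nu$, and we use $\chi=O(\eta)$.

Apply (5) on $(s,t-\eta]$, and bound $w_i(t-\eta)$ by (4). This gives
$$
H_0(s,t)+\chi H(s,t)\ge(\mu_i-O(\eta))(t-s)-C'
$$
for a constant $C'$ that depends on $\eta$. Enlarging $C'$ covers $t\le s+\eta$. Combining this with (8), for $\eta$ small there are $c,C>0$ with
$$
H_0(s,t)-\theta H(s,t)\ge c(t-s)-C\qquad\text{for all finite } t\in[s,\bar t].
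$$

Suppose $\psi(s)\ge K'+C$. If $\bar t<\infty$, we obtain $\psi(\bar t)\ge K'$, contrary to the definition of $\bar t$. If $\bar t=\infty$, we obtain $H_0(s,t)\to\infty$, contrary to $H_0\le x_0$.

**Step 2: Some peripheral concedes almost at once.**

Take $K\ge\max\{2(K'+C),\,2\theta\log(1/\varepsilon)\}$. Let $t_1$ be the first date with $\theta H(0,t_1)>K/2$. It is finite by Lemma 3(c). Before $t_1$ we have $\psi\ge K/2$. Hence $t_1\le\bar t$, and by Step 1 the center is inactive through $t_1$.

We claim that $H(0,\varepsilon)\ge\log(1/\varepsilon)$. Suppose not, so that $t_1>\varepsilon$. Fix $j\in B$ and apply (W) from time $0$, with equality, in one of two ways.

- If $j$ is active at some $v\in(\varepsilon,t_1]$, stop at $v-$. The last term is zero.
- Otherwise $x_j(t_1)=x_j(\varepsilon)>0$, and we stop at $t_1$. The last term is at most $\Delta_je^{-K/(2\theta)}/\varepsilon$.

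In both cases $P_j(0,\cdot)\ge\varepsilon$ on $[0,\varepsilon]$. By (6),
$$
-k_j\delta\le u_j(0)\le\xi-k_j\varepsilon^2e^{-r_j\varepsilon}+\Delta_je^{-K/(2\theta)}/\varepsilon .
$$
This is impossible for $\xi$ small and $K$ large, which proves the claim.

Thus, with probability at least $1-\varepsilon$, a peripheral concedes first, by date $\min\{\varepsilon,t_1\}\le\bar t$. By the choice of $K'$, all of $B$ concede by date $2\varepsilon$ with probability at least $1-2\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/2$ finishes the proof. ∎

### A.3 Proof of Proposition 2

Put $\eta=\sqrt\delta$ and $\nu=M/\Delta_2$. Here $o(1)$ refers to $\delta\to0$ with $L$ fixed. Condition (3) implies
$$
\mu_1>\mu_2+\nu. \tag{9}
$$
Let $T$ be player 1's last active date, so that $x_1(T)=0$.

**Step 1: For some constant $C$, player 1 is active in every closed interval of length $C\delta$ in $[0,T]$.**

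Otherwise he is active at some $t\ge C\delta$ and inactive on $(t-C\delta,t)$. Let $s=t-(C-1)\delta$. Lemma 5, applied to the center and player 2, gives
$$
H_0(s,t)+H_2(s,t)\le(\mu_2+\nu+O(\delta))(t-s)+O(\delta).
$$
By Lemma 2, the left side is at least $(\mu_1-O(\delta))(t-s)-O(\delta)$. The implied constants do not depend on $C$. This contradicts (9) for $C$ large and $\delta$ small.

**Step 2: If the center is active at $s\le T-\eta$, she is active again in $(s,s+\eta]$, and $u_2(s)\ge c\eta$ for a constant $c>0$.**

Lemma 4(a) gives $H(s,s+\eta)=O(\eta)$ and $H_2(s,s+\eta)\le\nu\eta+O(\delta)$. By Step 1, player 1 is active in $[s+\eta-C\delta,s+\eta]$. Lemma 2 then gives
$$
H_0(s,s+\eta)\ge(\mu_1-\nu)\eta-O(\delta)>0 .
$$
Now (W) for player 2 on $(s,s+\eta]$ gives $u_2(s)\ge\Delta_2(\mu_1-\nu-\mu_2)\eta-O(\delta)$. The claim follows from (9).

**Step 3: The center is active at some date no later than $T-\eta$.**

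Let $s$ be her first active date, and suppose $s>T-\eta$. Lemma 4(a) gives $H(s,s+2\eta)=O(\eta)$, so $x_1(s)=O(\eta)$. Hence some peripheral was active before $s$. By Lemma 3(b), the last such date is at least $s-\delta$. Lemma 4(b), applied at that date, gives
$$
x_0(s+2\eta)\ge x_0-O(\eta)\ge\theta L-o(1).
$$

After $T$, only the center and player 2 are active. Player 1 is known to be committed, so $G_{02}=\Delta_2+O(\delta)$. We have $s+2\eta>T+\delta$, and both $x_0(\cdot)$ and $x_2(\cdot)$ eventually reach zero. Lemma 5 therefore gives
$$
x_0(s+2\eta)=\frac{k_2}{M}\,x_2(s+2\eta)+o(1)\le\frac{k_2}{M}(1+\zeta)L+o(1).
$$
The two bounds conflict when $\zeta$ is small, because $\theta>k_2/M$.

Let $s^*$ be her last active date in $[0,T-\eta]$. Step 2 gives $s^*>T-2\eta$. Lemma 4(a) then gives
$$
x_1(s^*)=H_1(s^*,T)=O(\eta). \tag{10}
$$

**Step 4: Player 2 is inactive before $s^*$.**

Otherwise let $v$ be his last active date before $s^*$. By Lemma 5 on $(v,s^*]$, the center is active at some $s\le s^*$ with $v<s\le v+2\delta$. By (W) and Step 2,
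$$
u_2(v)\ge-3k_2\delta+e^{-2r_2\delta}e^{-x_0-x_1}c\sqrt\delta .
$$
This is positive for $\delta$ small given $L$, so he cannot be active at $v$.

**Step 5: Player 1 concedes at the outset.**

By Step 4, Lemma 5 applies to the center and player 1 on $(0,s^*]$. Let $v_1\le\delta$ be the first active date.

We always have $G_{01}\ge\Delta_1-M\delta$. For a better bound, apply Proposition 1 to link 2 alone, with parameter $(1-\zeta)k_2/m_2$. It gives $K$, independent of $L$, such that
$$
G_{01}(v)\ge\Delta_2\quad\text{whenever } v\le s^*\text{ and } x_0(v)\le\bar x:=(1-\zeta)\frac{k_2}{m_2}x_2-K .
$$
Indeed, at such dates $G_{01}(v)$ is close to $\Delta_1+\Delta_2$.

Consider player 1's dates in $(v_1,s^*)$. Between any two of them, $x_0(\cdot)$ falls by $\mu_1\delta(1+O(\delta))$. Up to a factor $1+O(\delta)$, his hazard is at most $M\delta/\Delta_1$ at dates with $x_0(v)>\bar x$, and at most $M\delta/\Delta_2$ at the others. Counting dates and using (10),
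$$
\begin{aligned}
x_1(v_1)&\le\frac{M}{k_1}\Big[(x_0-\bar x)^++\frac{\Delta_1}{\Delta_2}x_0\Big]+o(1)\\
&\le\frac{M}{k_1}\Big[\Big(1-\frac{k_2}{m_2}\Big)^++\frac{\Delta_1}{\Delta_2}+O(\zeta)\Big]L+\frac{MK}{k_1}+o(1).
\end{aligned}
$$
By (3), this is at most $(1-2\zeta)L$ for $\zeta$ small and $L$ large. But $x_1\ge(1-\zeta)L$. Hence $v_1$ is player 1's first date and $h(v_1)\ge\zeta L$. ∎

### A.4 Proof of Proposition 3

From now on, $o(1)$ refers to small $z$ and then small $\delta$, with the grid fixed. The grid is finite, so these errors are uniform across demand profiles. Proposition 2 is applied with $L=-\log z$.

Say that $b$ *secures* $y$ against $a$ if every equilibrium following $(a,b)$ gives the center at least $v^R+y-o(1)$. By conceding at her first date, she secures $\sum_i\pi_i\min\{\beta_i,-\alpha_i\}$. If Proposition 1 applies with $\theta>1$, she can wait briefly and replace the terms for $i\in B$ by $\pi_i\beta_i$. If Proposition 2 applies, she can do the same for link 1.

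**Part (i).** Let $b_i$ be the largest grid point strictly below $\rho_i$. On any disputed link, $\alpha_i>-\beta_i>0$, so $k_i>m_i$ by (1). If $S\neq\varnothing$, Proposition 1 applies with $B=S$ and some $\theta>1$. Thus $b$ secures $-g\Pi$ against every $a$.

**Part (ii).** We construct a lottery over $b$ that secures a positive amount in expectation against every $a$. All constants below are chosen before $g$. Let $\underline\pi=\min_i\pi_i$.

**Step 1: An anchoring demand.** Set $\alpha=0$, $\beta_1=\lambda^2$ and $\beta_2=\lambda$, with only links 1 and 2 disputed. As $\lambda\to0$, both $\Delta_1/\Delta_2$ and $1-k_2/m_2$ vanish, while $k_1$ has a positive limit. Fix $\lambda>0$ so small that (3) holds, together with
$$
k_2<m_2,\qquad 0<\Delta_1<\Delta_2,\qquad \mu_1>2M/\Delta_2 .
$$
These inequalities persist when each demand moves by at most some small $\omega>0$. Set $\beta_i=-2\omega$ for $i\ge3$, and round the center's demands to a grid with $g\le\omega$.

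If $\max_i|\alpha_i|\le\omega$, all links $i\ge3$ are settled and Proposition 2 applies. For $\omega$ small, this demand secures
$$
\pi_1\lambda^2-3\omega\Pi\ \ge\ \gamma_0:=\pi_1\lambda^2/2 .
$$
Against any other $a$ it secures $-v^R$, since payoffs are nonnegative.

**Step 2: Probing demands.** Let $\bar\beta=\min_i(1-\rho_i)/4$. A *probe at scale* $s\le\bar\beta$ is a demand vector with $\beta_i\in[s,2s]$ for all $i$. We claim that, for some constant $D$, every such probe secures $\sum_i\pi_if(\alpha_i,s)$ against every $a$, where
$$
f(\alpha,s)=\begin{cases}s&\text{if }|\alpha|>Ds,\\-|\alpha|&\text{otherwise.}\end{cases}
$$

Choose
$$
Q>\max_i\max\Big\{2,\ \frac{2r_i}{r_0},\ \frac{12r_0\Pi}{\underline\pi\,r_i(1-\rho_i)}\Big\},\qquad D=Q^{n+1}.
$$
One of the $n+1$ intervals $(Q^{p-1}s,Q^ps]$, $p=1,\dots,n+1$, contains no $\alpha_i$. Call it $(\tau/Q,\tau]$, and let $B=\{j:\alpha_j>\tau\}$.

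Suppose $B$ is nonempty. For $j\in B$, (1) gives $k_j>m_j$ and $\Delta_j>\underline\pi\tau$. For $i\in S\setminus B$ we have $\Delta_i\le3\pi_i\tau/Q$, so
$$
\mu_i\ge\frac{r_i(1-\rho_i)Q}{6\tau}>\frac{2r_0\Pi}{\underline\pi\tau}\ge\frac{2M}{\min_{j\in B}\Delta_j}.
$$
Hence Proposition 1 applies with $\theta$ slightly above one.

Whether or not $B$ is empty, link $i$ contributes at least $\pi_is$ in two cases. If $\alpha_i>Ds$, this is because $i\in B$. If $\alpha_i<-Ds$, it is because $\min\{\beta_i,-\alpha_i\}\ge s$. Every other link contributes at least $-\pi_i|\alpha_i|$. This proves the claim.

**Step 3: The lottery.** For $l=1,\dots,N$, give weight $1/s_l$ to a probe at scale $s_l=2^{-l}\bar\beta$. Give weight $W=(2D\Pi+1)/\gamma_0$ to the anchoring demand. All these demands are available when $g\le\min\{s_N,\omega\}$.

Let $J(\alpha)$ be the number of $l\le N$ with $Ds_l<|\alpha|$. Summing a geometric series,
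$$
\sum_{l=1}^N\frac{f(\alpha,s_l)}{s_l}=J(\alpha)-|\alpha|\sum_{l:\ s_l\ge|\alpha|/D}\frac1{s_l}\ \ge\ J(\alpha)-2D .
$$
We can now bound the weighted sum of the amounts secured.

- If $\max_i|\alpha_i|\le\omega$, it is at least $W\gamma_0-2D\Pi=1$.
- Otherwise it is at least $\underline\pi J(\omega)-2D\Pi-Wv^R$. Since $J(\omega)\to\infty$ with $N$, we can fix $N$ so that this too is at least one.

Let $Z$ be the total weight. The normalized lottery secures $1/Z$ against every $a$. Under the two protocols in part (ii), the center can use it without affecting the distribution of $a$. The result follows with $\gamma=1/(2Z)$. ∎

### A.5 Proof of Proposition 4

Fix numbers slightly below the $b_i^*$, $i<n$, and then a small $y>0$. For $g$ small relative to $y$, round those numbers down to grid points $b_i$, and choose $b_n$ with $1-b_n\in[y,2y]$.

Let $\bar a$ be the anchor's largest demand with $k_n<m_n$. Call his demand *tight* if $a_n\ge\bar a$ and $k_n\le m_n$.

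**Step 1: Condition (3).** For every $a_n\ge\bar a$,
$$
k_n,m_n=O(y),\qquad \Delta_n=\pi_n(1-O(y)),\qquad (1-k_n/m_n)^+=O(g/y).
$$
Suppose exactly one other link $i$ is disputed. For every $a_i$,
$$
m_i\Delta_i=r_0\pi_i^2(1-a_i)\big(b_i-(1-a_i)\big)\le r_0\pi_i^2b_i^2/4 .
$$
With $(i,n)$ in place of $(1,2)$, the right side of (3) is therefore at most $r_0\pi_i^2b_i^2/(4\pi_n)+O(y+g/y)$. The left side is $r_i\pi_i(1-b_i)$. Apart from the error term, the two are equal at $b_i=b_i^*$, and the left side is larger below that value. Hence (3) holds for all such $a_i$ and all $a_n\ge\bar a$.

**Step 2: An equilibrium.** After $b$, let each $i<n$ demand $1-b_i$, and let the anchor best respond. His best response is tight, for the following reasons.

- With $\bar a$ he gets $\pi_n\bar a-o(1)$, by Proposition 1 on his link with the roles reversed.
- Any lower demand gives him at most $\pi_n(\bar a-g)$.
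- Any demand with $k_n>m_n$ gives him at most $2y\pi_n+o(1)$, by Proposition 1.

Now consider a deviation by some $i<n$. A lower demand reduces his payoff. A higher demand creates a second dispute, with $k_n\le m_n<M$. By Step 1, Proposition 2 applies. Nobody concedes before his first date, and he is active at that date. His rational type thus gets at most $\pi_i(1-b_i)$, and his committed type gets no more. The deviation is unprofitable.

These demands therefore form an equilibrium after $b$, whichever equilibria are played in the concession games. Select any equilibrium after each other announcement, and let the center announce optimally. She obtains at least $\sum_{i<n}b_i\pi_i$.

**Step 3: All equilibria when $n=2$.** We show that, after $b$, the demand $\bar a$ strictly dominates every demand of the anchor that is not tight. If link 1 is settled, the three comparisons in Step 2 apply. Suppose link 1 is disputed.

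With $\bar a$, Proposition 2 says that player 1 concedes at once with probability $1-o(1)$, leaving the other two reputations unchanged. The anchor then wins and gets $\pi_2\bar a-o(1)$. Lower demands again give him at most $\pi_2(\bar a-g)$.

For a demand with $k_2>m_2$ there are two cases.

- If $k_2<M$, Proposition 2 applies. Player 1 concedes, and the anchor then loses the remaining dispute.
- If $k_2\ge M$, then $M=O(y)$, so $\mu_1\ge r_1(1-b_1)>2M/\Delta_2$. Proposition 1 applies with $B=\{2\}$ and $\theta$ slightly above one.

In both cases he gets at most $2y\pi_2+o(1)$.

So the anchor's demand after $b$ is tight in every equilibrium. Whatever player 1 demands, either link 1 is settled or Proposition 2 applies. Announcing $b$ thus gives the center at least $b_1\pi_1-o(1)$. ∎

### A.6 Proof of Proposition 5

Suppose all links are settled with probability one. Players randomize independently, so on each link the largest demands in the two supports are compatible. A player's payoff is strictly increasing in each own demand while demands remain compatible. Hence demands are deterministic and sum to one on every link.

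Suppose some player's share on a link is more than $g$ below her Rubinstein share. She can raise that demand to the largest grid point strictly below her Rubinstein share. This creates a single dispute, which she wins by (1) and Proposition 1. So all demands are within $g$ of the Rubinstein shares.

Now take a player with at least two links. On two of them, let her switch to the anchoring demands of Step 1 in A.4. The disputed links form a star, and Proposition 2 applies. She gains $\pi_1\lambda^2-O(g)-o(1)>0$, a contradiction. ∎

## References

Abreu, D. and F. Gul (2000). Bargaining and reputation. *Econometrica* 68, 85–117.

Abreu, D. and D. Pearce (2007). Bargaining, reputation, and equilibrium selection in repeated games with contracts. *Econometrica* 75, 653–710.

Atakan, A. and M. Ekmekci (2014). Bargaining and reputation in search markets. *Review of Economic Studies* 81, 1–29.

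Collard-Wexler, A., G. Gowrisankaran and R. Lee (2019). "Nash-in-Nash" bargaining: A microfoundation for applied work. *Journal of Political Economy* 127, 163–195.

Compte, O. and P. Jehiel (2002). On the role of outside options in bargaining with obstinate parties. *Econometrica* 70, 1477–1517.

Fanning, J. and A. Wolitzky (2022). Reputational bargaining. In *Bargaining: Current Research and Future Directions*. Palgrave Macmillan.

Fudenberg, D. and D. Kreps (1987). Reputation in the simultaneous play of multiple opponents. *Review of Economic Studies* 54, 541–568.

Fudenberg, D. and D. Levine (1983). Subgame-perfect equilibria of finite- and infinite-horizon games. *Journal of Economic Theory* 31, 251–268.

Horn, H. and A. Wolinsky (1988). Bilateral monopolies and incentives for merger. *RAND Journal of Economics* 19, 408–419.

Kambe, S. (1999). Bargaining with imperfect commitment. *Games and Economic Behavior* 28, 217–237.

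Kuvalekar, A. and A. Sanktjohanser (2026). Reputational spillovers. arXiv:2604.08616.

Myerson, R. (1991). *Game Theory: Analysis of Conflict*. Harvard University Press.

Özyurt, S. (2015). Bargaining, reputation and competition. *Journal of Economic Behavior and Organization* 119, 1–17.

Rubinstein, A. (1982). Perfect equilibrium in a bargaining model. *Econometrica* 50, 97–109.

Schelling, T. (1956). An essay on bargaining. *American Economic Review* 46, 281–306.
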